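\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1. #2.}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for minimal-time Mean Field Games]{A short proof of
existence and long-time convergence for second order minimal-time Mean Field
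Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ducasse, Mazanti, and Santambrogio studied a Mean Field Game in which diffusing
agents leave a bounded domain as fast as they can, under a speed limit which
depends on the local density. They proved that the infinite-horizon system has
a solution for every integrable initial density, and that every solution
converges uniformly to a stationary state. This paper gives a short proof of
their theorem under the same assumptions. The density and the value function
are treated as solutions of two linear equations with a common bounded drift.
One barrier function controls both equations for all times, so that a fixed
point can be found directly in infinite horizon. The same estimates give the
convergence, with a rate, and in the Lipschitz norm for the value function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

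Mean Field Games (MFGs) were proposed by Lasry and Lions \cite{LL} and by
Huang, Malham\'e, and Caines \cite{HMC} to describe equilibria in large
populations of small rational agents. In the minimal-time MFGs of Mazanti and
Santambrogio \cite{MS}, motivated by crowd motion, the agents wish to leave a
bounded domain $\Omega\subset\R^d$ and congestion limits their speed. Ducasse,
Mazanti, and Santambrogio \cite{DMS} studied the version with diffusion and
local congestion: an agent follows
$\mathrm dX_t=v_t\diff t+\sqrt{2\nu}\diff B_t$, with
$\abs{v_t}\le\kappa(\rho(t,X_t))$, and minimizes the expected exit time. The
density $\rho$ and the value function $\varphi$ then solve
\begin{equation}\label{MFG}
\left\{
\begin{aligned}
&\partial_t\rho-\nu\Delta\rho
 -\nabla\cdot\Bigl(\rho\,\kappa(\rho)\frac{\nabla\varphi}{\abs{\nabla\varphi}}\Bigr)=0
 &&\text{in }(0,\infty)\times\Omega,\\
&-\partial_t\varphi-\nu\Delta\varphi+\kappa(\rho)\abs{\nabla\varphi}=1
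 &&\text{in }(0,\infty)\times\Omega,\\
&\rho=\varphi=0&&\text{on }(0,\infty)\times\partial\Omega,\\
&\rho(0,\cdot)=\rho_0&&\text{in }\Omega.
\end{aligned}
\right.
\end{equation}
Let $\partial\Omega$ be $C^2$, let $\kappa$ be positive, continuous, and
bounded, and let $\rho_0\in L^1(\Omega)$. Their main theorem
\cite[Theorem~4.2]{DMS} states that \eqref{MFG} has a weak solution, and that
every weak solution converges uniformly as $t\to\infty$ to $(0,\Psi)$, where
\begin{equation}\label{Stationary}
-\nu\Delta\Psi+\kappa(0)\abs{\nabla\Psi}=1\quad\text{in }\Omega,
\qquad\Psi=0\quad\text{on }\partial\Omega.
\end{equation}

The proof in \cite{DMS}, which is the only one we know of, first solves a
finite-horizon system by Kakutani's theorem. This uses Porretta's $L^1$ theory
of Fokker--Planck equations \cite{Porretta}, the well-posedness of the nonlinear
Hamilton--Jacobi--Bellman equation, and the Aubin--Lions lemma. Uniform $H^2$
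estimates then allow the horizon to tend to infinity. The limit of $\varphi$ is
identified by compactness of its time translates and comparison with two
monotone families of solutions, and Moser iteration makes the convergences
uniform.

Of these tools we keep only Kakutani's theorem. If $V$ is the drift of the
agents, the two equations in \eqref{MFG} read
\[
L_V^*\rho=0,\qquad L_V\varphi=1,\qquad\text{where}\quad
L_V:=-\partial_t-\nu\Delta-V\cdot\nabla .
\]
We solve these \emph{linear} equations for an arbitrary bounded $V$, and leave
the whole nonlinearity to the fixed-point condition on $V$. The proof rests on
one estimate: bounded solutions of $L_Vu=f$ on $(0,\infty)\times\Omega$ which
vanish on the boundary satisfy
\[
\norm{u(t,\cdot)}_{W^{1,\infty}}\le C\norm{f}_{L^\infty((t,\infty)\times\Omega)}.
\]
It comes from an explicit barrier and removes the need for a finite horizon. By
duality, the same barrier makes $\rho$ decay exponentially. The estimate,
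applied to $\varphi-\Psi$, then gives the convergence of $\varphi$. The
compactness needed for the fixed point reduces to dominated convergence in
Duhamel's formula.

The ingredients are known, and our contribution is the way they are combined.
The use of Kakutani's theorem on a weak-$*$ compact ball of drifts, the passage
to the limit in the constraint on $V$, and the linearization of
$\abs{\nabla\varphi}-\abs{\nabla\Psi}$ are taken from \cite{DMS}; see also
Osborne and Smears \cite{OS} for other nondifferentiable Hamiltonians. Freezing
the drift in the backward equation is the evaluation step of the policy
iteration of Bellman and Howard, which Cacace, Camilli, and Goffi \cite{CCG}
applied to MFGs. Summing a Duhamel series against Gaussian kernels is a
classical way to handle a drift, used in much greater generality by Kim and
Song \cite{KS}, and Duhamel formulations of MFGs appear in Ambrose
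\cite{Ambrose}. The barrier is the usual one from
\cite[Theorem~3.7]{GT}.

Section~\ref{SecPrelim} solves the two linear equations, and
Section~\ref{SecInfinite} proves the theorem. Section~\ref{SecFinite} recovers
the finite-horizon result of \cite{DMS}, which is no longer needed for the main
proof. Appendix~\ref{SecHeat} proves the two facts on the heat equation that we
use beyond textbook material.

\section{Preliminary results}\label{SecPrelim}

We fix a bounded open set $\Omega\subset\R^d$ with $C^2$ boundary and two
numbers $\nu,M>0$. The letter $C$ stands for constants which depend only on
$\Omega$, $\nu$, and $M$. We write $Q=(0,\infty)\times\Omega$,
$Q_T=(0,T)\times\Omega$, $u_t=u(t,\cdot)$,
$\norm{\cdot}_\infty=\norm{\cdot}_{L^\infty(Q)}$, and
\[
\B=\{V\in L^\infty(Q;\R^d):\abs V\le M\text{ a.e.}\},\qquad
X=L^\infty(Q)\cap L^2_{\mathrm{loc}}([0,\infty);H^1_0(\Omega)).
\]
A \emph{test function} on $Q_T$ is a function
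$\eta\in C^2([0,T]\times\overline\Omega)$ which vanishes for $t=T$ and for
$x\in\partial\Omega$. Functions on $\Omega$ are extended by zero in
convolutions. Solutions are identified with their representatives which are
continuous in time with values in distributions. By lower semicontinuity of the
norms, it suffices to prove the bounds below for a.e.\ $t$.

\subsection{Heat equation}

Let $P_t=e^{t\nu\Delta}$ be the Dirichlet heat semigroup of $\Omega$ and let
$p_t(x,y)=p_t(y,x)\ge0$ be its kernel. The Gaussians
$G_t(x)=(8\pi\nu t)^{-d/2}e^{-\abs x^2/(8\nu t)}$ have unit mass and satisfy
$G_t*G_s=G_{t+s}$. The following known facts are proved in
Appendix~\ref{SecHeat}.

\begin{lemma}\label{LemHeat}
\textup{(i)} There are $C_0,\lambda>0$, depending only on $\Omega$ and $\nu$,
such that
\begin{equation}\label{Kernel}
p_t(x,y)+\sqrt t\,\abs{\nabla_xp_t(x,y)}\le C_0e^{-\lambda t}G_t(x-y)
\qquad\text{for }t>0,\ x,y\in\Omega.
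\end{equation}
\textup{(ii)} If $\sigma\in L^1(Q_T)$ and $\int_{Q_T}\sigma L_0\eta=0$ for every
test function $\eta$, then $\sigma=0$.
\end{lemma}

For a function $g$ and a vector field $F$, consider the Duhamel integrals
\[
(Hg)_t=\int_t^\infty P_{s-t}g_s\diff s,\qquad
DF(t,x)=\int_0^t\!\!\int_\Omega\nabla_yp_{t-s}(y,x)\cdot F(s,y)\diff y\diff s.
\]
If $g\in L^\infty(Q)$, then \eqref{Kernel} gives
$\norm{(Hg)_t}_{W^{1,\infty}}\le C\norm g_\infty$. By Duhamel's principle,
$Hg\in X$ and $L_0Hg=g$. Writing
$(Hg)_t=P_\tau(Hg)_{t+\tau}+\int_0^\tau P_sg_{t+s}\diff s$, we also get
\begin{equation}\label{Interpolation}
\norm{\nabla Hg}_\infty\le
C_0\tau^{-1/2}\norm{Hg}_\infty+2C_0\tau^{1/2}\norm g_\infty
\qquad\text{for every }\tau>0.
\end{equation}
If moreover $g$ vanishes for $t>T$, then Fubini's theorem gives, for
$\rho_0\in L^1(\Omega)$ and $F\in L^1(Q_T;\R^d)$,
\begin{equation}\label{Fubini}
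\int_{Q_T}(P_t\rho_0+DF)\,g=\int_\Omega\rho_0\,(Hg)_0+\int_{Q_T}F\cdot\nabla Hg.
\end{equation}

\subsection{Linear backward equation}

For $u\in X$, the equation $L_Vu=f$ is understood in the sense of
distributions. When $V$ and $f$ are bounded, it implies
$\partial_tu\in L^2(0,T;H^{-1}(\Omega))$, and hence $u\in C([0,T];L^2(\Omega))$,
for every $T$.

\begin{proposition}\label{PropBackward}
Let $V\in\B$ and $f\in L^\infty(Q)$. Then $L_Vu=f$ has a unique solution
$u\in X$. It satisfies $u=H(f+V\cdot\nabla u)$, it is non-negative if $f$ is,
and
\begin{equation}\label{Key}
\norm{u_t}_{W^{1,\infty}}\le C\norm f_{L^\infty((t,\infty)\times\Omega)}
\qquad\text{for }t\ge0.
\end{equation}
Moreover, for some $\alpha>0$ depending only on $\Omega$, $\nu$, and $M$,
\begin{equation}\label{LateSource}
\norm{u_0}_{L^\infty}\le Ce^{-\alpha T}\norm f_\infty
\qquad\text{if $T\ge0$ and $f$ vanishes for $t<T$.}
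\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A barrier.}
We may assume $\Omega\subset\{0<x_1<\ell\}$. Let $\beta>0$ solve
$\nu\beta^2-M\beta=1$, and set
\[
h(x)=1+e^{\beta\ell}-e^{\beta x_1},\qquad\alpha=e^{-\beta\ell}.
\]
Then $1\le h\le1/\alpha$ and
$L_Vh=(\nu\beta^2+\beta V_1)e^{\beta x_1}\ge1\ge\alpha h$, so that
$L_V(e^{\alpha t}h)\ge0$. Let $u\in X$ be a solution and let $T>0$. We claim
that
\begin{equation}\label{Barrier}
u\le z:=\bigl(\norm{f_+}_{L^\infty(Q_T)}+e^{-\alpha(T-t)}\norm u_\infty\bigr)h
\qquad\text{for }0\le t\le T.
\end{equation}
Indeed, $L_V(u-z)\le0$ in $Q_T$, and $w=(u-z)_+$ belongs to
$L^2(0,T;H^1_0(\Omega))$ and vanishes at time $T$. Multiplying by $w$ gives
\[
-\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega w^2
\le\int_\Omega\bigl(Mw\abs{\nabla w}-\nu\abs{\nabla w}^2\bigr)
\le\frac{M^2}{4\nu}\int_\Omega w^2,
\]
and $w=0$ by Gr\"onwall's lemma.

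Letting $T\to\infty$ in \eqref{Barrier}, we find
$u\le\norm{f_+}_\infty/\alpha$. Applied to $u$ and $-u$, this proves uniqueness,
the assertion on the sign, and $\norm u_\infty\le\norm f_\infty/\alpha$. With
this bound, \eqref{Barrier} for $\pm u$ at $t=0$ gives \eqref{LateSource}.

\step{2}{Existence and gradient bound}
Consider the bounded operator $\Lambda_Vg=L_VHg=g-V\cdot\nabla Hg$ on
$L^\infty(Q)$. Step~1 gives $\norm{Hg}_\infty\le\norm{\Lambda_Vg}_\infty/\alpha$.
Using \eqref{Interpolation} with $2C_0M\tau^{1/2}=1/2$, we obtain
\[
\norm g_\infty\le\norm{\Lambda_Vg}_\infty+M\norm{\nabla Hg}_\infty
\le C\norm{\Lambda_Vg}_\infty+\tfrac12\norm g_\infty.
\]
Thus $\norm g_\infty\le C\norm{\Lambda_Vg}_\infty$ for all $V\in\B$. The method
of continuity \cite[Theorem~5.2]{GT} states that, if the operators in a segment
of bounded operators on a Banach space are uniformly bounded below and one
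endpoint is onto, then so is the other. It applies to
$(\Lambda_{\theta V})_{0\le\theta\le1}$, which starts at the identity. Hence
$u=H\Lambda_V^{-1}f$ is a solution, and it satisfies \eqref{Key} for $t=0$.
Translating $u$, $V$, and $f$ in time and using uniqueness gives \eqref{Key}
for every $t$.
\end{proof}

\subsection{Fokker--Planck equation}

\begin{definition}
Let $V\in\B$ and $\rho_0\in L^1(\Omega)$. A function $\rho$ is a \emph{weak
solution} of
\begin{equation}\label{FP}
\partial_t\rho-\nu\Delta\rho+\nabla\cdot(\rho V)=0,\qquad
\rho|_{\partial\Omega}=0,\qquad\rho|_{t=0}=\rho_0
\end{equation}
if, for every $T>0$, we have $\rho\in L^1(Q_T)$ and
$\int_{Q_T}\rho L_V\eta=\int_\Omega\rho_0\eta_0$ for all test functions $\eta$
on $Q_T$.
\end{definition}

By \eqref{Kernel}, every $V\in\B$ satisfies $\abs{D(\sigma V)}\le K\abs\sigma$,
where
\[
(K\sigma)_t=C_0M\int_0^t(t-s)^{-1/2}\,G_{t-s}*\sigma_s\diff s.
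\]
The identity $G_t*G_s=G_{t+s}$ and the Beta integral give, by induction on
$k\ge1$,
\begin{equation}\label{Powers}
(K^k\sigma)_t=\int_0^ta_k'(t-s)\,G_{t-s}*\sigma_s\diff s,\qquad
a_k(t):=\frac{(C_0M\sqrt{\pi t})^k}{\Gamma(1+k/2)}.
\end{equation}
So $K^k$ has norm at most $a_k(T)$ on each space $L^q((0,T)\times\R^d)$. The sum
$E(t)=\sum_{k\ge0}a_k(t)$ is finite and increasing.

\begin{proposition}\label{PropFP}
Let $V\in\B$ and $\rho_0\in L^1(\Omega)$. Then \eqref{FP} is equivalent to
\begin{equation}\label{Mild}
\rho=P_t\rho_0+D(\rho V)
\end{equation}
and has a unique weak solution. This solution is non-negative if $\rho_0$ is,
and
\begin{align}
\abs{\rho_t}&\le R_t:=C_0E(t)\,G_t*\abs{\rho_0}&&\text{for }t>0,\label{Domination}\\
\norm{\rho_t}_{L^\infty}&\le Ce^{-\alpha t}\norm{\rho_0}_{L^1}&&\text{for }t\ge1.\label{Decay}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence and uniqueness.}
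Given $\rho\in L^1(Q_T)$, let $\tilde\rho$ be the right-hand side of
\eqref{Mild}. A test function $\eta$ equals $Hg$, where $g=L_0\eta$ is extended
by zero after time $T$. By \eqref{Fubini}, the weak formulation therefore reads
$\int_{Q_T}(\rho-\tilde\rho)L_0\eta=0$ for all $\eta$, which is equivalent to
\eqref{Mild} by Lemma~\ref{LemHeat}(ii). Since $E(T)<\infty$, equation
\eqref{Mild} has a unique solution in each $L^1(Q_T)$, given by its Neumann
series. By \eqref{Powers}, the $k$-th term of this series is bounded in
absolute value by
\[
K^k(C_0G_t*\abs{\rho_0})=C_0a_k(t)\,G_t*\abs{\rho_0}.
\]
Summing over $k$ gives \eqref{Domination}, and also shows that $KR\le R$.

\step{2}{Decay}
Let $f\in L^\infty(Q)$ vanish for large times, and let $u\in X$ solve $L_Vu=f$.
By \eqref{Key}, $g=f+V\cdot\nabla u$ vanishes for large times as well. Since
$u=Hg$, formula \eqref{Fubini} with $F=\rho V$ becomes
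\begin{equation}\label{Duality}
\int_Q\rho f=\int_\Omega\rho_0u_0.
\end{equation}
Taking $f\ge0$ proves the assertion on the sign. Now let $t\ge1$. By the
semigroup law, $\rho(s+\cdot)$ solves \eqref{Mild} with datum $\rho_s$ and drift
$V(s+\cdot)$. Hence \eqref{Domination} gives
$\norm{\rho_t}_{L^\infty}\le C\norm{\rho_s}_{L^1}$ for $t-1<s<t-\frac12$. We
average in $s$, and apply \eqref{Duality} and \eqref{LateSource} with
$f=\mathbf 1_{(t-1,t)}\operatorname{sign}\rho$, to obtain
\[
\norm{\rho_t}_{L^\infty}\le C\int_{t-1}^t\norm{\rho_s}_{L^1}\diff s
=C\int_\Omega\rho_0u_0\le Ce^{-\alpha t}\norm{\rho_0}_{L^1}.\qedhere
\]
\end{proof}

\section{The MFG system in infinite horizon}\label{SecInfinite}

From here on, $\kappa\colon\R\to[0,M]$ is continuous. We use the notion of
solution of \cite[Definition~4.1]{DMS}, in which a vector field $V$ gives a
meaning to the drift on the set $\{\nabla\varphi=0\}$.

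\begin{definition}\label{DefMFG}
A pair $(\rho,\varphi)\in L^\infty_{\mathrm{loc}}([0,\infty);L^1(\Omega))\times X$
is a \emph{weak solution} of \eqref{MFG} if there is $V\in\B$ such that
\begin{equation}\label{Optimal}
\abs V\le\kappa(\rho)\quad\text{and}\quad
V\cdot\nabla\varphi=-\kappa(\rho)\abs{\nabla\varphi}\qquad\text{a.e.,}
\end{equation}
$\rho$ is a weak solution of \eqref{FP}, and
$L_0\varphi+\kappa(\rho)\abs{\nabla\varphi}=1$ in the sense of distributions.
\end{definition}

Given \eqref{Optimal}, the last equation is just $L_V\varphi=1$. By density of
$C_c^\infty(\Omega)$ in $H^1_0(\Omega)$, it is equivalent to the formulation used
in \cite{DMS}, on each $Q_T$ with final datum $\varphi_T$. We can now state the
theorem of \cite{DMS}, in a quantitative form. Set
$\omega(r)=\max_{\abs s\le r}\abs{\kappa(s)-\kappa(0)}$.

\begin{theorem}\label{MainTheorem}
For every $\rho_0\in L^1(\Omega)$, system \eqref{MFG} has a weak solution.
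Problem \eqref{Stationary} has a unique weak solution
$\Psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$, and every weak solution of
\eqref{MFG} satisfies, for $t\ge1$,
\begin{equation}\label{Rates}
\norm{\rho_t}_{L^\infty}\le Ce^{-\alpha t}\norm{\rho_0}_{L^1},\qquad
\norm{\varphi_t-\Psi}_{W^{1,\infty}}
\le C\,\omega\bigl(Ce^{-\alpha t}\norm{\rho_0}_{L^1}\bigr).
\end{equation}
In particular, $\rho_t\to0$ and $\varphi_t\to\Psi$ uniformly as $t\to\infty$.
\end{theorem}

Fix $\rho_0$. For $V\in\B$, let $\rho^V$ be the solution of \eqref{FP} and let
$\varphi^V\in X$ be the solution of $L_V\varphi^V=1$. We give $\B$ the weak-$*$
topology, for which it is compact and metrizable. The proof needs one
continuity property.

\begin{lemma}\label{LemStability}
If $V^n\to V$ in $\B$, then, along a subsequence, $\rho^{V^n}\to\rho^V$ and
$\nabla\varphi^{V^n}\to\nabla\varphi^V$ a.e.\ and in $L^1(Q_T)$ for every $T$.
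\end{lemma}

\begin{proof}
By \eqref{Domination} we can write $\rho^{V^n}V^n=RF^n$ with $F^n\in\B$. By
\eqref{Key}, the functions $g^n=1+V^n\cdot\nabla\varphi^{V^n}$ are uniformly
bounded. Along a subsequence, $F^n$ and $g^n$ have weak-$*$ limits $F$ and $g$.
For fixed $(t,x)$, the quantities $D(RF^n)(t,x)$ and $\nabla Hg^n(t,x)$ are
integrals of $F^n$ and $g^n$ against fixed functions, which are integrable by
$KR\le R$ and \eqref{Kernel}. Therefore, pointwise,
\[
\rho^{V^n}=P_t\rho_0+D(RF^n)\to\rho:=P_t\rho_0+D(RF),\qquad
\nabla\varphi^{V^n}=\nabla Hg^n\to\nabla Hg.
\]
These sequences are dominated by $R$ and by a constant, so they converge in
$L^1(Q_T)$. We may thus pass to the weak limit in their products with $V^n$,
which gives $RF=\rho V$ and $g=1+V\cdot\nabla Hg$. This means that $\rho$ solves
\eqref{Mild} and that $L_VHg=1$. By uniqueness, $\rho=\rho^V$ and
$Hg=\varphi^V$.
\end{proof}

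We use Kakutani's theorem in the form due to Fan and Glicksberg
\cite{Fan,Glicksberg}: \emph{a set-valued map from a non-empty compact convex
subset of a Hausdorff locally convex space to itself has a fixed point if its
graph is closed and its values are non-empty and convex.}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
\emph{Step 1. Existence.}
For $V\in\B$, let
\[
\mathcal V(V)=\bigl\{W\in\B:\ \abs W\le\kappa(\rho^V)\text{ and }
W\cdot\nabla\varphi^V=-\kappa(\rho^V)\abs{\nabla\varphi^V}\text{ a.e.}\bigr\}.
\]
This set is convex, and it contains
$-\kappa(\rho^V)\nabla\varphi^V/\abs{\nabla\varphi^V}$, with the convention
$0/0=0$. Suppose that $V^n\to V$ and $W^n\to W$ in $\B$, with
$W^n\in\mathcal V(V^n)$. Then, a.e.,
\[
W^n\cdot\xi\le\kappa(\rho^{V^n})\abs\xi\quad\text{for }\xi\in\mathbb Q^d,\qquad
W^n\cdot\nabla\varphi^{V^n}=-\kappa(\rho^{V^n})\abs{\nabla\varphi^{V^n}}.
\]
By Lemma~\ref{LemStability}, and since $\kappa$ is continuous and bounded, both
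relations pass to the weak limit in $L^1(Q_T)$. Hence $W\in\mathcal V(V)$, and
the graph of $\mathcal V$ is closed. Kakutani's theorem gives
$V\in\mathcal V(V)$. This is \eqref{Optimal} for $(\rho^V,\varphi^V)$. As
$\norm{\rho^V_t}_{L^1}\le C_0E(t)\norm{\rho_0}_{L^1}$, this pair is a weak
solution.

\step{2}{Comparison with the empty domain}
Let $(\rho,\varphi)$ be any weak solution, with drift $V$. Then $\rho=\rho^V$
and $\varphi=\varphi^V$, so $\rho$ satisfies \eqref{Decay} and
$\abs{\nabla\varphi}\le C$. Let $\Phi\in X$ be any solution of
\begin{equation}\label{Autonomous}
L_0\Phi+\kappa(0)\abs{\nabla\Phi}=1.
\end{equation}
Subtracting the equations for $\varphi$ and $\Phi$, we find
\[
L_Z(\varphi-\Phi)=(\kappa(0)-\kappa(\rho))\abs{\nabla\varphi},\qquad
Z:=-\kappa(0)\frac{\nabla\varphi+\nabla\Phi}{\abs{\nabla\varphi}+\abs{\nabla\Phi}}\in\B.
\]
By \eqref{Key},
\begin{equation}\label{Comparison}
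\norm{\varphi_t-\Phi_t}_{W^{1,\infty}}
\le C\norm{\kappa(\rho)-\kappa(0)}_{L^\infty((t,\infty)\times\Omega)}
\qquad\text{for }t\ge0.
\end{equation}

\step{3}{Conclusion}
If $\rho_0=0$, then $\rho=0$. In this case Step~1 provides a solution of
\eqref{Autonomous} in $X$, and \eqref{Comparison} shows that it is the only one.
It therefore equals its time translates, and so it is the unique solution
$\Psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ of \eqref{Stationary}. For a general
$\rho_0$, estimates \eqref{Decay} and \eqref{Comparison} with $\Phi=\Psi$ give
\eqref{Rates}.
\end{proof}

\begin{remark}
In \cite{DMS}, $\Psi$ is introduced as the positive classical solution of
\eqref{Stationary}, in $C^2(\Omega)\cap C(\overline\Omega)$. This is the same
function. Indeed, multiplying its equation by $(\Psi-\e)_+$ gives
$\nu\int_\Omega\abs{\nabla(\Psi-\e)_+}^2\le\int_\Omega\Psi$ for every $\e>0$, so
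it belongs to $H^1_0(\Omega)$.
\end{remark}

\begin{remark}
The improved convergence results \cite[Propositions~4.5 and~4.6]{DMS} need no
separate argument. By \eqref{Rates}, $\varphi_t\to\Psi$ in $H^1_0(\Omega)$, and
the convergence is exponential, even in $W^{1,\infty}(\Omega)$, when $\kappa$ is
H\"older continuous at $0$.
\end{remark}

\section{The MFG system in finite horizon}\label{SecFinite}

Fix $T<\infty$ and a final datum $\psi$. Weak solutions on $Q_T$ are defined as
in Definition~\ref{DefMFG}, with the condition $\varphi\in X$ replaced by
$\varphi\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$ and
$\varphi_T=\psi$. For $\psi\in H^1_0(\Omega)$, the next statement is
\cite[Theorem~3.3]{DMS}.

\begin{theorem}
For every $\rho_0\in L^1(\Omega)$ and $\psi\in L^2(\Omega)$, system \eqref{MFG}
has a weak solution on $Q_T$ with final datum $\psi$.
\end{theorem}

\begin{proof}
Only the construction of $\varphi^V$ changes. We extend functions on $Q_T$ by
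zero and set $q_t=P_{T-t}\psi$, so that $\nabla q\in L^2(Q_T)$. Let $\check K$ be
the operator obtained from $K$ by the time reversal $t\mapsto T-t$. Then
$M\abs{\nabla Hg}\le\check K\abs g$, and $\check K^k$ has norm at most $a_k(T)$
on $L^2$. Hence, for $V\in\B$, the equation
\[
g=1+V\cdot\nabla(q+Hg)\qquad\text{in }Q_T
\]
has a unique solution $g^V\in L^2(Q_T)$, given by its Neumann series, and
\[
\abs{g^V}\le S:=\sum_{k\ge0}\check K^k(1+M\abs{\nabla q})\in L^2(Q_T).
\]
The function $\varphi^V=q+Hg^V$ lies in the required space, solves
$L_V\varphi^V=1$ in $Q_T$, and equals $\psi$ at time $T$.

In the proof of Lemma~\ref{LemStability}, we now let $g/S$ be a weak-$*$ limit of
the bounded functions $g^{V^n}/S$. Then $\nabla Hg^{V^n}\to\nabla Hg$ wherever
$\check KS$ is finite, hence a.e., and the convergence is dominated by
$\check KS/M\le S/M$. Passing to the limit in the equation gives $g=g^V$. So the
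lemma holds on $Q_T$, and Step~1 of the proof of Theorem~\ref{MainTheorem}
applies with $Q_T$ in place of $Q$.
\end{proof}

\appendix

\section{Two facts on the heat equation}\label{SecHeat}

Estimate \eqref{Kernel} is a special case of \cite[Theorem~3.1]{EO}. We include
the usual barrier proof, to show that only elementary properties of the heat
equation are involved. These are the maximum principle, the resulting bound of
$p_t$ by the heat kernel of $\R^d$, and the interior estimate
$\abs{\nabla v(t,x)}\le Cr^{-1}\sup\abs v$ for solutions $v$ in
$(t-r^2,t]\times B_r(x)$; see \cite[Section~2.3]{Evans}.

\begin{proof}[Proof of Lemma~\ref{LemHeat}\textup{(i)}]
Choose $r_0\in(0,1]$ such that $\Omega$ has an exterior tangent ball of radius
$r_0$ at each boundary point. Fix $x,y\in\Omega$ and $t\le2$, and set
$r=r_0\sqrt t/2$. Let $m$ be the supremum of $v(s,\xi)=p_s(\xi,y)$ on
$[t-2r^2,t]\times(\Omega\cap B_{4r}(x))$. On this set, $t/2\le s\le t$ and
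$\abs{\xi-y}^2\ge\frac12\abs{x-y}^2-16r^2$, so $m\le CG_t(x-y)$. It remains to
show $\abs{\nabla v(t,x)}\le Cm/r$.

If $\delta:=\operatorname{dist}(x,\partial\Omega)\ge r$, this is the interior
estimate. Otherwise, let $B_r(z)$ be the exterior ball tangent at a boundary
point nearest to $x$. For $s_0\in[t-r^2,t]$, set
\[
\phi(s,\xi)=\frac{\abs{\xi-z}^2-r^2+s_0-s}{r^2},\qquad
\gamma=\frac{1+2d\nu}{4\nu}.
\]
Then $(\partial_s-\nu\Delta)(1-e^{-\gamma\phi})\ge0$ for $\abs{\xi-z}\ge r$. The
region $\{s\le s_0,\ \xi\in\Omega,\ \phi<1\}$ lies in the set which defines $m$,
and the maximum principle gives
$v\le m(1-e^{-\gamma\phi})/(1-e^{-\gamma})\le Cm\phi$ there. At the points of
that set where $\phi\ge1$, the bound $v\le m\phi$ is trivial. As
$\phi(s_0,\cdot)\le8\delta/r$ on $B_\delta(x)$, we get $v\le Cm\delta/r$ on
$[t-\delta^2,t]\times B_\delta(x)$. The interior estimate on this cylinder gives
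the claim.

For $t>2$, write $p_t(x,y)=\langle p_1(x,\cdot),P_{t-2}\,p_1(\cdot,y)\rangle_{L^2}$.
This gives $p_t+\abs{\nabla_xp_t}\le Ce^{-\nu\mu_1t}$, where $\mu_1>0$ is the
first Dirichlet eigenvalue of $-\Delta$. Since $G_t(x-y)\ge t^{-d/2}/C$ for such
$t$, we obtain \eqref{Kernel} with $\lambda=\nu\mu_1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemHeat}\textup{(ii)}]
Let $\zeta$ be a Dirichlet eigenfunction, $-\Delta\zeta=\mu\zeta$. Suppose that
the hypothesis extends to $\eta=\theta(t)\zeta(x)$, for smooth $\theta$ with
$\theta(T)=0$. Since $-\theta'+\nu\mu\theta$ is an arbitrary smooth function, we
get $\int_\Omega\sigma_t\zeta=0$ for a.e.\ $t$. Then $P_\e\sigma_t\in L^2(\Omega)$
is orthogonal to a basis of eigenfunctions, and
$\sigma_t=\lim_{\e\to0}P_\e\sigma_t=0$.

If $\zeta\in C^2(\overline\Omega)$, as happens when $d=1$ or $\partial\Omega$ is
smooth, we are done. For a $C^2$ boundary we only know that
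$\zeta=e^{\nu\mu}P_1\zeta$ is bounded, and hence belongs to
$C^1(\overline\Omega)\cap C^\infty(\Omega)$ \cite[Theorem~8.34]{GT}. It suffices
to find $\zeta_\e\in C^2(\overline\Omega)$, vanishing on $\partial\Omega$, such
that $\zeta_\e\to\zeta$ and $\Delta\zeta_\e\to\Delta\zeta$ boundedly and
pointwise in $\Omega$. We use Friedrichs' commutator argument.

By a smooth partition of unity, it is enough to approximate $v=\chi\zeta$, with
$\chi$ supported in a boundary chart. After a $C^2$ change of variables, the
domain is $\{x_d>0\}$, and $\Delta$ is a positive $C^1$ multiple of an operator
\[
\mathcal Lv=\partial_d^2v+\sum_{i<d}\partial_i(c_i\cdot\nabla v)+b\cdot\nabla v,
\qquad c_i\in C^1,\quad b\in C^0.
\]
Here $v$, $\nabla v$, and $\mathcal Lv$ are continuous up to $\{x_d=0\}$. Let
$v_\e=j_\e*v$ be a mollification in $x_1,\dots,x_{d-1}$ only. It vanishes on
$\{x_d=0\}$, and it is $C^2$ up to this hyperplane because
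$\partial_i\nabla v_\e=\partial_ij_\e*\nabla v$ for $i<d$ and
\[
\partial_d^2v_\e=j_\e*(\mathcal Lv-b\cdot\nabla v)
-\sum_{i<d}\partial_ij_\e*(c_i\cdot\nabla v).
\]
These formulas also show that, up to uniformly bounded terms,
$\mathcal Lv_\e(x)$ equals
\[
\sum_{i<d}\int_{\R^{d-1}\times\{0\}}\partial_ij_\e(y)\,
\bigl(c_i(x)-c_i(x-y)\bigr)\cdot\nabla v(x-y)\diff y.
\]
This is bounded uniformly in $\e$, since the $c_i$ are Lipschitz continuous.
Finally, $v_\e\to v$ uniformly, and $\mathcal Lv_\e\to\mathcal Lv$ pointwise in
$\{x_d>0\}$, where $v$ is $C^2$.
\end{proof}

\end{document}
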